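# Boundary unitary representations: the full principal series of hyperbolic buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every unitary principal series representation on the boundary of a hyperbolic building is irreducible. The chamber may be any Coxeter polytope of finite volume, and the group any closed unimodular group of finite covolume. We prove the same for the Hecke algebra, for all positive parameters. We also find all equivalences. The classical symmetry $\epsilon\leftrightarrow-\epsilon$ disappears as soon as one parameter differs from $1$.

## 0. Introduction

The spherical principal series of $SL(2,\mathbf R)$ consists of irreducible representations $\rho_\epsilon$, $\epsilon\in\mathbf R$, on $L^2(S^1)$. The only equivalences among them are $\rho_\epsilon\simeq\rho_{-\epsilon}$. Cowling and Steger [CS] proved that all this survives restriction to a lattice. For other groups acting on negatively curved spaces, the member $\epsilon=0$ is well understood. It is irreducible for fundamental groups of compact negatively curved manifolds [BM], for a class of groups acting on CAT$(-1)$ spaces [Boy], for hyperbolic groups [Gar], and for unimodular locally compact hyperbolic groups [Gl]. Its non-unitary deformations are studied in [BP].

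Bader and Dymara [BD] introduced the principal series of a strongly transitive group acting on a hyperbolic building, and a corresponding series for the Hecke algebra. They proved irreducibility when the chamber is compact and right-angled, $\epsilon=0$, and the Hecke parameters satisfy $q_s\ge1$. They left the case $\epsilon\ne0$ open. We settle it and remove the other restrictions.

**Theorem 0.1.** *Let $X$ be a hyperbolic building of finite thickness, whose chamber is a Coxeter polytope of finite volume. Let $\Gamma$ be a closed unimodular group of automorphisms of $X$, of finite covolume. Then the representation $\rho_\epsilon$ of $\Gamma$ on $L^2(\partial X)$ is irreducible for every $\epsilon\in\mathbf R$. If some panel contains at least three chambers, these representations are pairwise inequivalent.*

This applies to all closed strongly transitive groups, and to all lattices, uniform or not.

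The Hecke principal series depends on $\epsilon$ and on a family $z=(z_s)$ of complex numbers of modulus one. The representations of [BD] have $z_s=q_s^{i\epsilon}$.

**Theorem 0.2.** *Let $(W,S)$ be the reflection group of a Coxeter polytope of finite volume in $\mathbf H^{n+1}$, $n\ge1$. Let $\mathcal H$ be its Hecke algebra, with arbitrary parameters $q_s>0$.*

*a) Every principal series representation of $\mathcal H$ on $L^2(S^n)$ is irreducible.*

*b) Distinct parameters $(\epsilon,z)$ and $(\epsilon',z')$ give equivalent representations if and only if all $q_s=1$, $z=z'\in\{\pm1\}^S$ and $\epsilon'=-\epsilon$.*

The condition $q_s>0$ is exactly the range in which the generators act by self-adjoint operators. Two special cases were known besides those of [BD]. The case $q_s=1$, $z_s=\pm1$ is covered by [CS]. Theorem 0.1 for $\epsilon=0$, a compact chamber and a cocompact group follows from [Gl], applied to the mixed metric of [BD, Remark 1.7].

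The averaging argument of [BM] and [BD] relies on positivity, which is lost when $\epsilon\neq0$ or $q_s<1$. We determine the intertwining operators instead. Recurrence of the geodesic flow forces an intertwiner to have a Riesz kernel on pairs of opposite points. The Hecke relations then determine its kernel everywhere off the diagonal. That kernel jumps across walls, and a unitary operator cannot have such jumps. Off-diagonal blocks were used to prove irreducibility for free groups by Hebisch, Kuhn and Steger [HKS], under a finite trace hypothesis which we do not need.

Part I defines the representations and studies intertwiners on opposite pairs. Part II introduces the Hecke representations and computes the kernel of a Hecke intertwiner. Part III analyses the jump and proves both theorems.

# I. Representations on the boundary of the building

## 1. Walls and opposite sets

Let $P\subset\mathbf H^{n+1}$ be a polytope of finite volume with finitely many faces, whose dihedral angles are submultiples of $\pi$. Let $(W,S)$ be its reflection group. We use the ball model, with $0$ in the interior of $P$. The boundary sphere is $B$, with normalized Lebesgue measure $l$. We write $d$ for hyperbolic distance and $|x-y|$ for Euclidean distance. For $w\in W$ and $x,y\in B$,
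$$r(w,x):=\frac{dw_*l}{dl}(x)=\Big(\frac{1-|w0|^2}{|x-w0|^2}\Big)^n,\qquad |w^{-1}x-w^{-1}y|^{2n}=r(w,x)\,r(w,y)\,|x-y|^{2n}.\tag{1.1}$$

A wall $H$ bounds two open half-spaces, $H^-\ni0$ and $H^+$. Each is taken together with its open cap at infinity. The wall of $s\in S$ is $H_s$, and $s^\pm=H_s^\pm$. Let $|H|$ be the Euclidean diameter of $H^+$. For each $t>0$, only finitely many walls have $|H|\ge t$. Let $N(w)$ be the set of walls separating $P$ from $wP$. A point of $B$ is *generic* if it is not in the closure of any wall. Generic points have full measure.

If $\sigma$ is the reflection in $H$ and $x,y\in H^+\cap B$, then
$$|\sigma x-y|\ \ge\ r(\sigma,x)^{1/2n}\,|x-y|\ \ge\ |x-y|.\tag{1.2}$$
Indeed, after a Euclidean similarity $\sigma$ is the inversion in the unit sphere, and $x,y$ lie inside that sphere. Then $|\sigma'(x)|=|x|^{-2}$ and $|x|^2|\sigma x-y|^2=|x-y|^2+(1-|x|^2)(1-|y|^2)$.

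**Definition 1.1.** Two subsets $U,V$ of the closed ball are *opposite*, written $U\perp V$, if no $\overline{H^+}$ meets both. We put $\Omega=\{(x,y)\in B\times B\mid x\perp y\}$.

Every point of $B$ lies in some $\overline{H^+}$. Hence opposite compact sets, one of which lies in $B$, are disjoint. They also have opposite neighborhoods, since only finitely many walls are large enough to matter. In particular $\Omega$ is open. If the line from $x$ to $y$ meets the interior of $P$, then $x\perp y$. For example, $x\perp-x$.

Families $(q_s)$ and $(z_s)$ are always constant on conjugacy classes of generators. They thus assign numbers $q_H,z_H$ to walls. We write $q_w,z_w$ for the products of these numbers over $H\in N(w)$. A *parameter* is a pair $(\epsilon,z)$ with $\epsilon\in\mathbf R$ and $|z_s|=1$. We put
$$\lambda=n(1+2i\epsilon),\qquad k_\lambda(x,y)=|x-y|^{-\lambda}.$$
Objects attached to a second parameter $(\epsilon',z')$ carry a prime.

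## 2. The principal series

Let $X$ be a building of type $(W,S)$, with Weyl distance $\delta$, in which every $s$-panel has $q_s+1<\infty$ chambers. Its realization $|X|$, with chambers isometric to $P$, is a proper CAT$(-1)$ space. Its boundary is $\partial X$. The copy of $0$ in a chamber $c$ is $0_c$. Automorphisms preserve types.

We use the complete apartment system and the following standard facts (see [AB], [Dav]). Galleries of reduced type, geodesic rays and geodesic lines lie in apartments. The folding map $\pi_c\colon|X|\to\mathbf H^{n+1}$, which sends a chamber $e$ to $\delta(c,e)P$, is $1$-Lipschitz. It is isometric on apartments containing $c$, and extends continuously to $\partial X$.

Call $\xi\in\partial X$ *generic* if some $\pi_e\xi$ is generic. For chambers $c,e$ with $w=\delta(c,e)$, put
$$\mathrm{Sh}(c,e)=\{\xi\mid \pi_e\xi\text{ is generic and }\pi_e\xi\perp w^{-1}0\}.$$
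Let $\xi\in\mathrm{Sh}(c,e)$. A minimal gallery from $c$ to $e$, continued by a minimal gallery following the ray from $0_e$ to $\xi$, has reduced type. So $c$, $e$ and $\xi$ lie in one apartment, and $\pi_c\xi=w\pi_e\xi$.

It follows that, for generic $\xi$, every $s$-panel has exactly one chamber $e$ with $\pi_e\xi\in s^-$. We call it the *gate* of $\xi$. The other chambers $c$ of the panel satisfy $\xi\in\mathrm{Sh}(c,e)$ and $\pi_c\xi=s\pi_e\xi$. In particular, genericity does not depend on the chamber.

Fix a parameter. For generic $\xi$ define
$$\tau(c,c',\xi)=\lim_{0_e\to\xi}\frac{\Phi(c,e)}{\Phi(c',e)},\qquad \Phi(c,e)=q_{\delta(c,e)}^{1/2}\,z_{\delta(c,e)}\exp\big(\tfrac\lambda2\,d(0_c,0_e)\big).$$
It suffices to check that the limit exists for adjacent $c,c'$. The exponential factors give a Busemann function. The ratio of the other factors is eventually constant, since the chamber of the panel nearest to $e$ is eventually the gate of $\xi$. Clearly $\tau(c,c',\xi)\tau(c',c'',\xi)=\tau(c,c'',\xi)$. Computing in an apartment, with $w=\delta(c,e)$, gives
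$$\tau(c,e,\xi)=r(w,\pi_c\xi)^{\frac12+i\epsilon}\cdot\begin{cases}q_w^{1/2}z_w&\text{if }\xi\in\mathrm{Sh}(c,e),\\ q_w^{-1/2}\bar z_w&\text{if }\xi\in\mathrm{Sh}(e,c).\end{cases}\tag{2.1}$$

For generic $x\in B$, take a minimal gallery following the ray from $0$ to $x$. The points of $\pi_c^{-1}(x)$ correspond to the galleries of the same type starting at $c$. Choosing each step uniformly gives a probability measure $\mu_{c,x}$ on this fibre. It is characterized by
$$\mu_{c,x}(\mathrm{Sh}(c,e))=q_w^{-1}\quad\text{whenever } w=\delta(c,e)\text{ and }x\in H^+\text{ for all }H\in N(w).\tag{2.2}$$
Put $\mu_c=\int\mu_{c,x}\,dl(x)$. Then
$$d\mu_e/d\mu_c=|\tau(c,e,\cdot)|^2.\tag{2.3}$$
By the cocycle identity it is enough to verify this on $\mathrm{Sh}(c,e)$, for $s$-adjacent $c,e$. There $\mu_{e,x}=q_s\mu_{c,sx}$ by (2.2), and $s_*l=r(s,\cdot)\,l$.

**Definition 2.1.** Fix a chamber $c_0$, and put $\mu=\mu_{c_0}$, $\pi=\pi_{c_0}$. The unitary representation with parameter $(\epsilon,z)$ on $L^2(\partial X,\mu)$ is
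$$\rho(g)F\,(\xi)=\tau(c_0,gc_0,\xi)\,F(g^{-1}\xi).$$
For $z_s=q_s^{i\epsilon}$ we denote it by $\rho_\epsilon$. Its multiplier is then $(dg_*\mu/d\mu)^{\frac12+i\epsilon}$.

In the strongly transitive case, $\mu_c$ is invariant under the stabilizer of $c$ and projects to $l$. So $\rho_\epsilon$ is the representation defined in [BD].

Suppose the line from $\xi$ to $\eta$, both generic, crosses the interior of $c$ and then that of $e$. Put $w=\delta(c,e)$, and let $\epsilon'=-\epsilon$. Then $\xi\in\mathrm{Sh}(e,c)$ and $\eta\in\mathrm{Sh}(c,e)$, so (1.1) and (2.1) give
$$\tau'(c,e,\xi)\,\overline{\tau(c,e,\eta)}\;k_{\bar\lambda}(\pi_e\xi,\pi_e\eta)=\overline{z_wz'_w}\;k_{\bar\lambda}(\pi_c\xi,\pi_c\eta).\tag{2.4}$$

## 3. Recurrence

Let $\Gamma$ be a closed unimodular group of automorphisms of $X$, with Haar measure $\nu$. It has *finite covolume* if $\sum_{c\in\Gamma\backslash X}\nu(\Gamma_c)^{-1}<\infty$. We assume this from now on. A closed chamber-transitive group qualifies, since it is generated by compact panel stabilizers.

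We shall use the mass transport identity. Let $\Psi$ be a $\Gamma$-invariant function on pairs of chambers, either non-negative, or bounded and supported on adjacent pairs. Then
$$\sum_{c\in\Gamma\backslash X}\frac1{\nu(\Gamma_c)}\sum_{e}\Psi(c,e)=\sum_{c\in\Gamma\backslash X}\frac1{\nu(\Gamma_c)}\sum_e\Psi(e,c).\tag{3.1}$$
Both sides equal the sum of $\Psi(c,e)/\nu(\Gamma_c\cap\Gamma_e)$ over the orbits of pairs.

Let $\mathcal G$ be the space of unit speed geodesic lines, with the flow $v^t=v(\cdot+t)$. On the lines that cross the interior of $c$, consider the measure
$$d\mathbf m=|\pi_c\xi-\pi_c\eta|^{-2n}\,d\mu_c(\xi)\,d\mu_c(\eta)\,dt,$$
where $\xi,\eta$ are the ends of the line. By (2.3) and (2.4) these measures agree on overlaps. So they define a measure $\mathbf m$ invariant under the flow and under $\Gamma$. The sets $\mathcal G_c=\{v\mid v(0)\in\operatorname{int}c\}$ partition $\mathcal G$ up to a null set. They all have the same finite measure, proportional to the volume of $P$.

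For $\Gamma$-invariant Borel sets $Y$, put $\bar{\mathbf m}(Y)=\sum_{c\in\Gamma\backslash X}\mathbf m(Y\cap\mathcal G_c)/\nu(\Gamma_c)$. This is a finite measure. It is flow-invariant, by (3.1) applied to $\Psi(c,e)=\mathbf m\{v\in Y\cap\mathcal G_c\mid v^t\in\mathcal G_e\}$. Thus Poincaré recurrence holds modulo $\Gamma$.

Next we need a differentiation theorem, based on a version of Sullivan's shadow lemma [Su]. Let $\mathcal O_R(e)$ be the set of endpoints of the rays from $0_{c_0}$ that pass within distance $R$ of $0_e$. Put $\beta(e)=q_w^{-1}\exp(-n\,d(0,w0))$, where $w=\delta(c_0,e)$.

**Lemma 3.1.** *Let $F\in L^2(\partial X,\mu;\ell^2)$. Up to a null set, $\partial X$ is a countable union of compact sets $Z$ such that $F|_Z$ is continuous and, for every $R$,*
$$\sup_{\xi\in Z\cap\mathcal O_R(e)}\ \frac1{\beta(e)}\int_{\mathcal O_R(e)}\|F-F(\xi)\|^2\,d\mu\longrightarrow0\qquad(e\to\infty).$$

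*Proof.* For fixed $R>0$ we have $\mu(\mathcal O_R(e))\asymp\beta(e)$. For the lower bound, apply (2.2) to the rays through a small ball around $0_e$. For the upper bound, note that a generic $\xi\in\mathcal O_R(e)$ lies in $\mathrm{Sh}(c_0,e')$ for one of boundedly many chambers $e'$, at bounded gallery distance from $e$. Also, $\pi\xi$ is confined to a cap of measure $O(\exp(-n\,d(0,w0)))$. Now apply (2.2) again.

Suppose that $\mathcal O_R(e')$ meets $\mathcal O_R(e)$ and $d(0_{c_0},0_{e'})\ge d(0_{c_0},0_e)$. Convexity of the distance between rays gives $\mathcal O_R(e')\subseteq\mathcal O_{6R}(e)$. By Vitali's covering argument, the maximal operator of the sets $\mathcal O_R(e)$ has weak type $(1,1)$. These sets shrink as $e\to\infty$, and continuous functions are dense. So the stated convergence holds at almost every $\xi$, for all integers $R$. Egorov's and Lusin's theorems provide the sets $Z$. $\diamond$

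For a sequence $\gamma_j\in\Gamma$ we write
$$w_j=\delta(c_0,\gamma_jc_0),\qquad \alpha_j=(1-|w_j0|^2)^{-\lambda/2}\,q_{w_j}^{1/2}\,z_{w_j}.$$
The number $\alpha_j$ does not change when $\gamma_j$ is inverted. Its modulus does not depend on the parameter.

**Lemma 3.2.** *Let $\mathcal F\subset L^2(\partial X,\mu)$ be countable. Almost every pair $(\xi,\eta)$ whose line crosses the interior of $c_0$ admits a sequence $\gamma_j\in\Gamma$ with the following properties. Put $x=\pi\xi$, $y=\pi\eta$.*

*a) $w_j0\to y$ and $w_j^{-1}0\to x$.*

*b) For every parameter, every $F\in\mathcal F$, and all compact $U,V\subset B$ with $U\perp y$ and $V\perp x$,*
$$\alpha_j\,\rho(\gamma_j)F\to F(\xi)\,k_\lambda(\pi\,\cdot,y)\ \text{ in }L^2(\pi^{-1}U),\qquad \alpha_j\,\rho(\gamma_j^{-1})F\to F(\eta)\,k_\lambda(\pi\,\cdot,x)\ \text{ in }L^2(\pi^{-1}V).$$

*Proof.* Rescale the members of $\mathcal F$ to form one $\ell^2$-valued function, and take the sets $Z$ of Lemma 3.1. Apply recurrence to the $\Gamma$-saturations of the sets $\{v\in O\mid v(-\infty)\in Z\}$, where $O$ runs through a countable base of $\mathcal G$. For almost every $(\xi,\eta)$ we obtain a line $v\in\mathcal G_{c_0}$ from $\xi$ to $\eta$, a set $Z\ni\xi$, times $t_j\to\infty$ and elements $\gamma_j$ such that
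$$v_j:=\gamma_j^{-1}v^{t_j}\to v,\qquad \gamma_j^{-1}\xi\in Z.$$
We may assume that $\eta$ also belongs to one of the sets of Lemma 3.1.

For large $j$ the $\pi v_j$ are geodesics, and they converge to $\pi v$. The points $w_j0$ and $w_j^{-1}0$ stay at bounded distance from $\pi v(t_j)$ and $\pi v_j(-t_j)$ respectively. This proves a).

For b), we may assume $x\in U$. For large $j$ we have $U\perp w_j0$, so the generic points $u\in\pi^{-1}U$ lie in $\mathrm{Sh}(\gamma_jc_0,c_0)$. By (2.1),
$$\alpha_j\,\tau(c_0,\gamma_jc_0,u)=k_\lambda(\pi u,w_j0)\to k_\lambda(\pi u,y)$$
uniformly. In particular $d\mu_{\gamma_jc_0}/d\mu\asymp\beta(\gamma_j^{-1}c_0)$ on $\pi^{-1}U$.

Since $|\pi u-w_j0|$ is bounded below, the ray from $w_j0$ to $\pi u$ passes within a fixed distance $R$ of $0$. The chambers $\gamma_jc_0$, $c_0$ and the point $u$ lie in one apartment, so $\gamma_j^{-1}u\in\mathcal O_R(\gamma_j^{-1}c_0)$. This includes $u=\xi$. Therefore
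$$\int_{\pi^{-1}U}|F(\gamma_j^{-1}u)-F(\gamma_j^{-1}\xi)|^2d\mu(u)\le\frac{C}{\beta(\gamma_j^{-1}c_0)}\int_{\mathcal O_R(\gamma_j^{-1}c_0)}|F-F(\gamma_j^{-1}\xi)|^2d\mu\to0.$$
Also $F(\gamma_j^{-1}\xi)\to F(\xi)$, by continuity on $Z$. This gives the first limit.

For the second, enlarge $V$ to contain a neighborhood of $y$, and repeat the estimate with $\gamma_j$ inverted. Since $\gamma_j^{-1}\eta\in\pi^{-1}V$ for large $j$, the sets $\mathcal O_R(\gamma_jc_0)$ contain $\eta$. So Lemma 3.1 applies at the point $\eta$. $\diamond$

## 4. Intertwiners on opposite pairs

Let $A$ be a bounded operator on $L^2(\partial X,\mu)$. It *has kernel $K$* on a set $O$ of pairs of distinct points if
$$\langle A\phi,\psi\rangle=\iint K(\xi,\eta)\,\phi(\eta)\,\overline{\psi(\xi)}\,d\mu(\eta)\,d\mu(\xi)$$
whenever $\psi,\phi$ vanish outside compact sets $U,V$ with $U\times V\subseteq O$. This is a local property.

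Suppose that $A$ has kernel $0$ near every pair of distinct generic points. By inner regularity, $\mathbf 1_UA\mathbf 1_V=0$ for all disjoint Borel sets $U,V$. So $A$ commutes with $L^\infty$, and is a multiplication operator.

**Lemma 4.1.** *Let $t\in\mathbf R$. Suppose $a(\xi)=b(\eta)\,|\pi\xi-\pi\eta|^{it}$ almost everywhere on $\pi^{-1}\Omega$, with $a,b$ measurable. Then $a$ is constant, and $a=0$ unless $t=0$.*

*Proof.* The set $\Omega$ is a neighborhood of the antipodal pairs. By Fubini's theorem, $a=a_0\circ\pi$ and $b=b_0\circ\pi$ almost everywhere, with $a_0,b_0$ smooth on $B$. Then $a_0(x)=b_0(y)|x-y|^{it}$ throughout $\Omega$. The function $|\cdot-y|$ is stationary at $-y$, so $da_0=0$ everywhere. Thus $a_0$ is constant, and it can be non-zero only if $t=0$. $\diamond$

**Proposition 4.2.** *Suppose that*
$$\langle A\rho(\gamma)\phi,\psi\rangle=\langle\rho'(\gamma)A\phi,\psi\rangle\tag{4.1}$$
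*whenever $\gamma\in\Gamma$, $\phi$ vanishes outside $\mathrm{Sh}(\gamma^{-1}c_0,c_0)$, and $\psi$ vanishes outside $\mathrm{Sh}(\gamma c_0,c_0)$. Then $A$ has kernel $\kappa\,k_{\bar\lambda}(\pi\xi,\pi\eta)$ on $\pi^{-1}\Omega$, for a constant $\kappa$. Moreover, $\kappa=0$ unless $\epsilon'=-\epsilon$.*

*Proof.* Fix a countable base of $\partial X$ closed under finite intersections. Call the indicators of its members *basic*. Apply Lemma 3.2 to the images of the basic functions under $A$ and $A^*$. For almost every $\xi$ there is an $\eta$ to which the lemma applies. Pass to a subsequence along which $\alpha'_j/\bar\alpha_j$ tends to a number $\omega$.

Let $\phi,\psi$ be basic, with $\pi(\operatorname{supp}\phi)\perp x$ and $\pi(\operatorname{supp}\psi)\perp y$. For large $j$, (4.1) gives
$$\langle\phi,\rho(\gamma_j^{-1})A^*\psi\rangle=\langle\rho'(\gamma_j)A\phi,\psi\rangle.$$
Multiplying by $\alpha_j'$ and passing to the limit, we get
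$$\omega\,\overline{A^*\psi(\eta)}\int k_{\bar\lambda}(x,\pi u)\,\phi(u)\,d\mu(u)=A\phi(\xi)\int k_{\lambda'}(\pi u,y)\,\psi(u)\,d\mu(u).$$
Choose $\psi$ with small support, so that the last integral is non-zero. We find a number $a(\xi)$, independent of $\phi$, such that
$$A\phi(\xi)=a(\xi)\int k_{\bar\lambda}(\pi\xi,\pi u)\,\phi(u)\,d\mu(u).$$
Locally, $a$ is the quotient of some $A\phi$ by a non-vanishing continuous function, so $a\in L^2$. The basic functions supported in an open set are total in its $L^2$-space. Hence $A$ has kernel $a(\xi)k_{\bar\lambda}(\pi\xi,\pi\eta)$ on $\pi^{-1}\Omega$.

The hypothesis also holds for $A^*$, with the parameters interchanged. So the same kernel has the form $b(\eta)k_{\lambda'}(\pi\xi,\pi\eta)$. By Lemma 4.1, $a$ is constant, and it vanishes unless $\lambda'=\bar\lambda$. $\diamond$

**Proposition 4.3.** *Suppose multiplication by $a\in L^\infty$ intertwines $\rho|_\Gamma$ with $\rho'|_\Gamma$. Then $a$ is constant, and $a=0$ unless $\epsilon=\epsilon'$.*

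*Proof.* We have $a\cdot\rho(\gamma)1=\rho'(\gamma)a$. Apply Lemma 3.2 to $\{1,a\}$, and pass to a subsequence along which $\alpha_j/\alpha_j'$ converges. For almost every $\eta$, the function $a(u)|\pi u-\pi\eta|^{\lambda'-\lambda}$ is then essentially constant on $\{u\mid\pi u\perp\pi\eta\}$. Now use Lemma 4.1. $\diamond$

# II. The Hecke algebra

## 5. The Hecke principal series

Part I applies to the thin building $X=W$, with $\Gamma=W$ and $\partial X=B$. We denote its representations by $L$. Thus $L(w)f\,(x)=\tau(w,x)f(w^{-1}x)$, where
$$\tau(w,x)=\zeta(w,x)\,r(w,x)^{\frac12+i\epsilon},\qquad\zeta(w,x)=\prod_{H\in N(w)}z_H^{\pm1},$$
and the exponent is $\pm1$ according as $x\in H^\pm$.

Now let $q_s>0$ be arbitrary, and put $p_s=q_s^{1/2}-q_s^{-1/2}$. The Hecke algebra $\mathcal H$ has generators $T_s$, subject to the braid relations and to $T_s^2=1+p_sT_s$. In the notation of [BD], $T_s=q_s^{-1/2}e_s$. The element $T_w$ is the product of the generators along a reduced word for $w$.

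**Definition 5.1.** The principal series representation of $\mathcal H$ on $L^2(B)$ with parameter $(\epsilon,z)$ is given by the self-adjoint operators
$$T_s=L(s)+p_s\mathbf 1_{s^+}.$$

For $z_s=q_s^{i\epsilon}$ this is formula (6.1) of [BD]. The same expression underlies Klisse's embedding of Hecke algebras in crossed products [Kl].

To check the relations, fix a generic $x$ and put $\hat f(w)=(L(w)f)(x)$. Then
$$\widehat{T_sf}(w)=\hat f(ws)+p_s\mathbf 1_{s^+}(w^{-1}x)\,\hat f(w).$$
If $x$ is replaced by a point $v0$, this is the formula for right multiplication by $T_s$ in the basis $(T_{v^{-1}w})_w$ of $\mathcal H$. A defining relation, evaluated at $w=1$, involves finitely many walls. For $v0$ close to $x$, the two points lie on the same side of all those walls. So the relation holds.

**Lemma 5.2.** *Let $H_1,\dots,H_m$ be the walls crossed, in order, by a minimal gallery from $P$ to $wP$. Let $\sigma_1,\dots,\sigma_m$ be their reflections. Then*
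$$T_w=\big(1+p_{H_1}\mathbf 1_{H_1^+}L(\sigma_1)\big)\cdots\big(1+p_{H_m}\mathbf 1_{H_m^+}L(\sigma_m)\big)\,L(w).\tag{5.1}$$
*In particular, $T_wf=L(w)f$ on $\{x\mid x\perp w0\}$. If $f$ vanishes outside $\{x\mid x\perp w^{-1}0\}$, then $T_wf=L(w)f$ everywhere.*

*Proof.* Write $T_s=(1+p_s\mathbf 1_{s^+}L(s))L(s)$, and move the factors $L(s)$ to the right. This gives (5.1). A point opposite to $w0$ lies in no $H_i^+$, which gives the second claim. The third is the adjoint of the second, applied to $w^{-1}$. $\diamond$

Suppose now that $q$ is the thickness vector of $X$. Define isometries $\iota_c\colon L^2(B)\to L^2(\partial X,\mu)$ by $\iota_cf=\tau(c_0,c,\cdot)\,f\circ\pi_c$. They satisfy $\rho(g)\iota_c=\iota_{gc}$.

**Lemma 5.3.** *The sum of $\iota_e$ over the $q_s$ chambers $e\ne c$ that are $s$-adjacent to $c$ equals $q_s^{1/2}\iota_cT_s$.*

*Proof.* Put $x=\pi_c\xi$. We compute $\sum_e\tau(c,e,\xi)f(\pi_e\xi)$ using (2.1). If $x\in s^-$, then $c$ is the gate, and each of the $q_s$ terms equals $q_s^{-1/2}L(s)f\,(x)$. If $x\in s^+$, the gate contributes $q_s^{1/2}L(s)f\,(x)$. Each of the other $q_s-1$ chambers contributes $f(x)$. $\diamond$

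## 6. The kernel of a Hecke intertwiner

In Sections 6–8, $A$ is a bounded operator on $L^2(B)$ such that $AT_s=T'_sA$ for all $s$. By Lemma 5.2, it satisfies (4.1) for the thin building. So it has kernel $\kappa k$ on $\Omega$, where $k=k_{\bar\lambda}$. If $\kappa\ne0$, then $\epsilon'=-\epsilon$.

Expanding (5.1) for the primed parameter gives
$$\big(T'_wL'(w)^{-1}f\big)(x)=\sum_{i_1<\dots<i_a}\Big(\prod_{b=1}^ap_{H_{i_b}}\,\tau'(\sigma_{i_b},x_{b-1})\Big)f(x_a).\tag{6.1}$$
Here $x_0=x$ and $x_b=\sigma_{i_b}x_{b-1}$. The sum is over those sequences for which $x_{b-1}\in H^+_{i_b}$ for all $b$, including the empty one. We call them the *folding sequences* of $x$. If a point $y\in B$ lies in every $H_i^+$, then $|x_b-y|$ is non-decreasing in $b$, by (1.2).

For $w\in W$ and generic $y_0$, put
$$Df=T'_wL'(w)^{-1}\big(\zeta'(w,\cdot)\,\overline{\zeta(w,y_0)}\,f\big).$$
Both $D$ and its inverse are finite sums $\sum_vd_vL'(v)$. The coefficients $d_v(x)$ depend only on the position of $x$ relative to finitely many walls. In particular $D$ acts bijectively on all measurable functions, and so does its transpose.

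**Lemma 6.1.** *Let $y_0$ be generic and $t>0$. There is $w\in W$, with $y_0\in H^+$ for all $H\in N(w)$, such that the following holds for every small enough closed cap $V$ centered at $y_0$. Put $E=\{x\in B\mid |x-y|\ge t\text{ for all }y\in V\}$. Then folding sequences that start in $E$ stay in $E$, and for $\phi\in L^2(V)$,*
$$A\phi=\kappa\,D(I\phi)\ \text{ on }E,\qquad\text{where}\quad I\phi(x)=\int k(x,y)\,\phi(y)\,dl(y).$$

*Proof.* Take a chamber $wP$ far along the ray from $0$ to $y_0$. Then $y_0\in H^+$ for all $H\in N(w)$, and $N(w)$ contains every wall with $y_0\in H^+$ and $|H|\ge t$. Take $V$ so small that $V\subset H^+$ for $H\in N(w)$, and that $V$ misses $\overline{H^+}$ for all other walls with $|H|\ge t$. The claim on folding sequences then follows from (1.2).

We have $w^{-1}E\perp w^{-1}V$. Indeed, consider a closed half-space bounded by a wall $H$ and not containing $wP$. If $H\in N(w)$, it is $\overline{H^-}$, and misses $V$. Otherwise it is $\overline{H^+}$. If it met both $E$ and $V$, we would have $|H|\ge t$, contrary to the choice of $V$.

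Hence $L'(w)AL(w)^{-1}$ has, on $E\times V$, the kernel
$$\kappa\,\tau'(w,x)\,\overline{\tau(w,y)}\,k(w^{-1}x,w^{-1}y)=\kappa\,\zeta'(w,x)\,\overline{\zeta(w,y_0)}\,k(x,y).$$
The equality follows from (1.1) if $\epsilon'=-\epsilon$, and otherwise $\kappa=0$.

Finally, $w^{-1}V\perp w^{-1}0$, so $\phi=T_wL(w)^{-1}\phi$ by Lemma 5.2. Therefore
$$A\phi=T'_wL'(w)^{-1}\cdot L'(w)AL(w)^{-1}\phi.$$
By (6.1), the values of this function on $E$ depend only on the values of $L'(w)AL(w)^{-1}\phi$ on $E$. $\diamond$

So $A$ has a kernel $K$ on the set of pairs of distinct generic points. It is given locally by
$$K(x,y)=\kappa\,\big(Dk(\cdot,y)\big)(x),\tag{6.2}$$
and is continuous on that set. Put $p=\max|p_s|$. By (6.1) and (1.2),
$$|K(x,y)|\le|\kappa|\,|x-y|^{-n}\sum_{\text{folding sequences of }x}p^{\,a}.\tag{6.3}$$
Every wall $H$ occurring in these sequences satisfies
$$y\in H^+,\qquad|H|\ge|x-y|,\tag{6.4}$$
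because $H^+$ contains both $y$ and one of the points $x_b$.

If $\phi$ is supported in $s^+$, then $\phi=T_sL(s)\phi$, so $A\phi=T_s'AL(s)\phi$. For $y\in s^+$ this means that
$$K(x,y)=\overline{\tau(s,y)}\,\Big(\tau'(s,x)K(sx,sy)+p_s\mathbf 1_{s^+}(x)K(x,sy)\Big).\tag{6.5}$$

**Corollary 6.2.** *a) If $\kappa=0$, then $A$ is scalar, and $A=0$ unless $(\epsilon,z)=(\epsilon',z')$.*

*b) If $\kappa\ne0$, then $(\epsilon',z')=(-\epsilon,\bar z)$.*

*Proof.* a) By (6.2), $A$ is a multiplication operator. It commutes with $\mathbf 1_{s^+}$, so it intertwines $L$ with $L'$. By Proposition 4.3 it is scalar. If it is non-zero, then $L=L'$, and the parameters coincide.

b) Apply (6.5) to a pair whose line crosses the interior of $P$ and then that of $sP$. By (2.4), $\kappa=\overline{z_sz'_s}\,\kappa$. $\diamond$

# III. Irreducibility

## 7. Estimates near a wall

**Lemma 7.1.** *For every $s\in S$ there are a point $x_*\in B\cap\overline{H_s}$, an integer $M\ge1$ and a constant $C$ such that, for all generic $y$:*

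*a) $K(x,y)$ has limits $K^\pm(y)$ as $x\to x_*$ through generic points of $s^\pm$;*

*b) $|K(x,y)|\le C|y-x_*|^{-M}$ for all generic $x$ with $|x-x_*|\le\frac12|y-x_*|$.*

*Proof.* The wall $H_s$ is tiled by codimension-1 faces. Faces of the same type in $H_s$ are permuted transitively by the stabilizer of $H_s$.

If $n\ge2$, this stabilizer is therefore a lattice in the isometry group of $H_s$. The axes of its hyperbolic elements are dense among the lines of $H_s$. So one of them meets the relative interior of a codimension-1 face, and lies in no other wall. If $n=1$, either the stabilizer contains a translation along $H_s$, or $H_s$ consists of finitely many edges and ends at ideal vertices. This leaves two cases. In both we put $t=|y-x_*|$.

*Case 1. Some hyperbolic element $\gamma\in W$ has its axis in $H_s$ and in no other wall.* Let $x_*$ be its attracting point. Suppose $x_*\in\overline H$ for a wall $H$. The walls $\gamma^{-j}H$, $j\ge0$, all meet a fixed ball, so they are finite in number. Hence a power of $\gamma$ preserves $H$, so $H$ contains the axis, and $H=H_s$. Thus, for every wall $H$, the function $\mathbf 1_{H^+}$ is constant near $x_*$ on each of $s^\pm$. Now a) follows from (6.1) and (6.2).

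For b), consider a wall satisfying (6.4). It has $|H|\ge t/2$, so it lies within Euclidean distance $3|H|$ of $x_*$. Its point nearest to $0$ is at distance $\asymp|H|$ from $B$. So the wall passes within bounded hyperbolic distance of the initial segment, of length $\log(4/t)$, of the ray $[0,x_*)$. This ray stays at bounded distance from $W0$. Hence there are $O(\log(4/t))$ such walls, and the sum in (6.3) is at most $(1+p)^{O(\log(4/t))}$. This proves b).

*Case 2. $n=1$, and $H_s$ ends at an ideal vertex $x_*$ of a chamber.* Since $B$ is a circle, each $\mathbf 1_{H^+}$ is again constant near $x_*$ on each side. This proves a).

For b) we may assume that $t$ is small. Pass to the upper half-plane, with $x_*=\infty$. Some horoball at $\infty$ meets only vertical walls, and these are equally spaced. So the other walls are semicircles of bounded radius, and only finitely many of them enclose the base point. Any remaining semicircle with $y\in H^+$ has $|H|=O(t^2)$, and violates (6.4). Thus (6.4) allows $O(1/t)$ vertical walls and boundedly many others.

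Two consecutive walls of a folding sequence cannot both be vertical. Indeed, if $H_i$ and $H_j$ are disjoint and $i<j$, then $H_j^+\subset H_i^+$, whereas a point just folded in $H_i$ lies in $H_i^-$. So folding sequences have bounded length, and their number is bounded by a power of $1/t$. $\diamond$

**Lemma 7.2.** *Let $g\in L^2(B)$. Suppose that, near $x_*$, we have $g(y)=O(|y-x_*|^M)$ and $Ag=0$. Then $\int K^+g\,dl=\int K^-g\,dl=0$.*

*Proof.* Let $\Delta_t=\{x\in s^\pm\mid|x-x_*|<t\}$, so that $l(\Delta_t)\asymp t^n$. Let $g_t$ be the restriction of $g$ to $\{y\mid |y-x_*|<2t\}$. The mean of $Ag_t$ over $\Delta_t$ has modulus at most $l(\Delta_t)^{-1/2}\|A\|\,\|g_t\|=O(t^M)$. The mean of $A(g-g_t)$ tends to $\int K^\pm g\,dl$, by Lemma 7.1 and dominated convergence. For small $t$ the two means add up to zero. $\diamond$

## 8. The jump

The following lemma is a form of the uniqueness theorem for Riesz potentials [Ri]. The proof is the classical one; compare [GSU].

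**Lemma 8.1.** *Let $E,V\subset B$ be disjoint closed caps with non-empty interiors, and let $\operatorname{Re}\lambda=n$. The functions $\int_Vk_\lambda(\cdot,y)\psi(y)\,dl(y)$, for $\psi\in L^2(V)$, are dense in $C^M(E)$.*

*Proof.* Stereographic projection multiplies $k_\lambda$ by a smooth non-vanishing function of each variable. So we may assume that $E$ and $V$ are balls in $\mathbf R^n$, with $V$ centered at the origin. The closure of our space then contains the span $\mathcal D$ of all partial derivatives of $|u|^{-\lambda}$.

Since $\Delta|u|^{-a}=a(a+2-n)|u|^{-a-2}$, the space $\mathcal D$ contains $|u|^{-\lambda-2j}$ for all $j\ge0$. Next,
$$\partial_i\big(u^\alpha|u|^{-\lambda-2j}\big)=(\partial_iu^\alpha)\,|u|^{-\lambda-2j}-(\lambda+2j)\,u_iu^\alpha|u|^{-\lambda-2j-2}.$$
By induction on $|\alpha|$, it follows that $\mathcal D$ contains $u^\alpha|u|^{-\lambda-2j}$ whenever $j\ge|\alpha|$. So it contains $|u|^{-\lambda}$ times every polynomial in $u/|u|^2$. These functions are dense in $C^M(E)$. $\diamond$

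**Proposition 8.2.** *Suppose that $A$ is unitary and $\kappa\ne0$. Then all $q_s=1$, $z=z'\in\{\pm1\}^S$, and $\epsilon'=-\epsilon\ne0$.*

*Proof.* Fix $s$, take $x_*$ and $M$ from Lemma 7.1, and put $J=K^+-K^-$. Then $J(y)=O(|y-x_*|^{-M})$. If $y\perp x_*$, then $K(\cdot,y)=\kappa k(\cdot,y)$ near $x_*$, so $J(y)=0$.

*Step 1: $J=0$ almost everywhere.* Choose a generic $y_0$ and $t>0$ such that all points within $3t$ of $y_0$ are opposite to $x_*$. Apply Lemma 6.1 to the intertwiner $A^*$, with $V$ within distance $t$ of $y_0$. The cap $E$ contains a neighborhood of $x_*$, and $J$ vanishes outside $E$. For $\psi\in L^2(V)$ we have
$$A^*\psi=\bar\kappa\,DG\ \text{ on }E,\qquad G=\int k_\lambda(\cdot,y)\,\psi(y)\,dl(y).$$
Here $D=\sum_vd_vL(v)$ is a finite sum, and $v^{-1}x\in E$ whenever $x\in E$ and $d_v(x)\ne0$. Let $\Sigma$ be the finite set of those points $v^{-1}x_*$ that lie in $E$. Let $C^M_\Sigma\subset C^M(E)$ consist of the functions whose derivatives of order less than $M$ vanish on $\Sigma$.

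Suppose $G\in C^M_\Sigma$. Then $g=A^*\psi$ is $O(|y-x_*|^M)$ near $x_*$. Since $A$ is unitary, $Ag=\psi$, which vanishes near $x_*$. By Lemma 7.2,
$$0=\int J\cdot DG\,dl=\int(D^{\mathsf t}J)\,G\,dl,\tag{8.1}$$
where $D^{\mathsf t}$ is the transpose of $D$.

The function $D^{\mathsf t}J$ vanishes outside $E$, and is $O(\operatorname{dist}(\cdot,\Sigma)^{-M})$. So the right side of (8.1) is a continuous functional of $G\in C^M_\Sigma$. The subspace $C^M_\Sigma$ is closed and has finite codimension. By Lemma 8.1, the functions $G$ for which we have proved (8.1) are therefore dense in it. So the functional vanishes, and $D^{\mathsf t}J=0$ almost everywhere. Since $D^{\mathsf t}$ is injective on measurable functions, $J=0$.

*Step 2: the value of $J$.* The points $y$ with $sy\perp x_*$ form a non-empty open subset of $s^+$. For such generic $y$ we have $K(\cdot,sy)=\kappa k(\cdot,sy)$ near $x_*$. Also $sx_*=x_*$ and $r(s,x_*)=1$. Passing to the two limits in (6.5), we get
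$$J(y)=\kappa\,\overline{\tau(s,y)}\,k(x_*,sy)\,\big(p_s+z'_s-\bar z'_s\big).$$
By Step 1 the last factor vanishes. Its real part is $p_s$, so $q_s=1$. Its imaginary part gives $z'_s=\pm1$. This holds for every $s$. By Corollary 6.2, $z=z'$ and $\epsilon'=-\epsilon$.

*Step 3: $\epsilon\ne0$.* Suppose $\epsilon=0$. By Step 2 the operator $D$ in (6.2) is the identity, so $K(x,y)=\kappa|x-y|^{-n}$. For a finite Borel partition $(Y_i)$ of $B$, the operator $A-\sum_i\mathbf 1_{Y_i}A\mathbf 1_{Y_i}$ has norm at most $2$. Pair it with the constant function, using inner regularity and monotone convergence. This gives
$$|\kappa|\sum_{i\ne j}\int_{Y_i}\int_{Y_j}|x-y|^{-n}\,dl\,dl\le2.$$
The left side tends to infinity as the mesh of the partition tends to zero, a contradiction. $\diamond$

## 9. Proofs of the theorems

**Proof of Theorem 0.2.** The generators are self-adjoint. So the orthogonal projection $Q$ onto a closed invariant subspace commutes with $\mathcal H$, and $A=2Q-1$ is a unitary intertwiner with $\epsilon'=\epsilon$. By Proposition 8.2, $\kappa=0$. By Corollary 6.2, $A$ is scalar. This proves a).

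A unitary equivalence between representations with distinct parameters has $\kappa\ne0$, by Corollary 6.2. Proposition 8.2 then gives the conditions in b). Conversely, assume those conditions. The two representations are then restrictions to $W$ of the spherical principal series of $\mathrm{Isom}(\mathbf H^{n+1})$ with parameters $\pm\epsilon$, both twisted by the character $w\mapsto z_w$. These are equivalent, by the Knapp–Stein intertwiner [KS]. $\diamond$

**Proof of Theorem 0.1.** Let $A$ intertwine $\rho_\epsilon|_\Gamma$ with $\rho_{\epsilon'}|_\Gamma$. Assume that $\epsilon=\epsilon'$, or that some $q_s>1$. We must show that $A$ is scalar, and that it is zero if $\epsilon\ne\epsilon'$.

For each chamber $c$, the operator $A_c=\tau'(c_0,c,\cdot)^{-1}A\,\tau(c_0,c,\cdot)$ on $L^2(\mu_c)$ intertwines the representations based at $c$. By Proposition 4.2 it has kernel $\kappa_c\,k_{\bar\lambda}(\pi_c\xi,\pi_c\eta)$ on $\pi_c^{-1}\Omega$. We claim that all $\kappa_c$ vanish.

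This is immediate unless $\epsilon'=-\epsilon$. In that case $z'=\bar z$. For adjacent chambers $c,e$, compare the two kernels on the pairs whose line crosses both. These pairs have positive measure, so (2.4) gives $\kappa_c=\kappa_e$. Thus $\kappa_c=\kappa$ does not depend on $c$.

The operator $(\iota'_c)^*A\iota_e$ depends only on the $\Gamma$-orbit of $(c,e)$. So we may form the bounded operator
$$\bar A=\sum_{c\in\Gamma\backslash X}\nu(\Gamma_c)^{-1}\,(\iota'_c)^*A\,\iota_c$$
on $L^2(B)$. Apply (3.1) to the function equal to $(\iota'_c)^*A\iota_e$ on distinct $s$-adjacent pairs, and to zero elsewhere. By Lemma 5.3 and the self-adjointness of $T_s'$, the result is $\bar AT_s=T_s'\bar A$. By Theorem 0.2 and Schur's lemma, $\bar A$ is scalar, possibly zero. On the other hand, its kernel on $\Omega$ is $\kappa\,k_{\bar\lambda}\sum_c\nu(\Gamma_c)^{-1}$. Hence $\kappa=0$, as claimed.

The line joining two distinct generic points lies in an apartment, and is not contained in any of its walls. So it crosses the interior of some chamber $c$, and the pair belongs to $\pi_c^{-1}\Omega$. Thus $A$ has kernel $0$ near every such pair, and is a multiplication operator. By Proposition 4.3 it is scalar, and it vanishes unless $\epsilon=\epsilon'$. $\diamond$

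**Remark 9.1.** For $\epsilon=\epsilon'\neq0$ the operator $\bar A$ is not needed. So irreducibility for $\epsilon\ne0$ holds for every closed group modulo which the geodesic flow is recurrent with respect to $\mathbf m$, whether or not the covolume is finite.
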